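\documentclass[a4paper]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage[round]{natbib}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}

\title{MUDA Revisited: A Short Proof of a Tight Competitive Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Segal-Halevi, Hassidim and Aumann (2018) introduced MUDA, a truthful and
prior-free double auction for multi-unit traders with decreasing marginal
returns. They showed that its expected gain-from-trade is at least a fraction
$1-O(M\sqrt{(\ln k)/k})$ of the optimum, where $k$ is the optimal number of
deals and $M$ bounds the number of units per trader. This paper gives a short
proof of the stronger bound $1-20\sqrt{M/k}$, for both variants of the
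mechanism. The proof rests on a one-line duality inequality and one application
of Chebyshev's inequality. The new bound is tight up to the constant $20$.
\end{abstract}

\section{Introduction}
\label{sec:intro}
A \emph{double auction} collects reports from the buyers and sellers of a good
and uses them to arrange trade. Its \emph{gain-from-trade} (GFT) is the value of
the traded units to their new owners minus their value to their old owners. When
each trader has a single unit, the truthful mechanism of \citet{mcafee} runs no
deficit and loses at most a fraction $1/k$ of the optimal GFT, where $k$ is the
number of units in the optimal trade.

\citet{muda} obtained asymptotic efficiency for traders who have up to $M$ units
each and \emph{decreasing marginal returns} (DMR). Their mechanism is outlined
here and defined in Section~\ref{sec:details}.
\begin{framed}
\noindent\textbf{MUDA} (outline): A separate fair coin assigns each trader to the
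left sub-market $L$ or to the right sub-market $R$.
\begin{enumerate}
\item Find an equilibrium price $p^L$ for $L$ and an equilibrium price $p^R$ for $R$.
\item Post $p^R$ in $L$ and $p^L$ in $R$. Where demand and supply differ, ration
the side that asks for more.
\end{enumerate}
\end{framed}
\emph{Lottery-MUDA} rations by a random order of the traders.
\emph{Vickrey-MUDA} rations by an auction whose revenue goes to the market-maker.
The \emph{total-GFT} counts this revenue together with the gains of the traders.

Halving alone has a cost, since it separates buyers from sellers. The following
bound shows how much one can hope to prove.

\begin{theorem}
\label{thm:negative}
Let $k$ be a positive multiple of $M$ and let $\eta>0$. There is a market with
these parameters in which every mechanism that halves the traders by independent
fair coins, and trades only inside each half, has expected total-GFT at most a
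fraction $1-\frac12\sqrt{M/k}+\eta$ of the optimum.
\end{theorem}
The example is in Section~\ref{sec:tight}. The next theorem is due to
\citet{muda}. We include its standard proof in Section~\ref{sec:strategic} to
keep the paper self-contained.

\begin{theorem}
\label{thm:strategic}
For every outcome of their randomization, Lottery-MUDA and Vickrey-MUDA are
truthful and individually-rational, and run no deficit. Neither uses a prior, and
Lottery-MUDA also leaves no surplus.
\end{theorem}

Our subject is the main theorem of \citet{muda}, which says that both variants
have an expected competitive ratio of $1-O(M\sqrt{(\ln k)/k})$. We prove it in a
stronger form.

\begin{theorem}
\label{thm:competitive}
In every market with DMR traders and $k\geq1$, each of Lottery-MUDA and
Vickrey-MUDA attains in expectation at least a fraction
\[
1-20\sqrt{M/k}
\]
of the optimal total-GFT.
\end{theorem}

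\citet{muda} also prove the refined bound $1-O(M\sqrt{\ln(mk)/(mk)})$ for traders
whose units come in equal-valued groups of size at least $m$.
Theorem~\ref{thm:competitive} implies this bound too, because $m\leq M$ gives
$\sqrt{M/k}\leq M/\sqrt{mk}$. It also shows that MUDA is asymptotically efficient
whenever $M/k\to0$.

The proof is in Section~\ref{sec:analysis}. Its starting point is that
\emph{exchanging the two prices costs nothing}: in every halving, if all traders
could trade as much as they wish at the price posted to them, their gains would
add up to at least the optimum. So we need not ask who the efficient traders are,
or how far the posted prices are from the optimal one. It suffices to show that
each trader is rarely rationed, and this follows from a variance calculation at
one fixed price.

\subsection{Related Work}
\label{sec:related}
The closest work is \citet{muda}, from which we take the model and the mechanism.
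Their proof tracks four sets of virtual traders who quit or join because the
price is wrong. It applies Hoeffding's inequality to the efficient traders and
again to a nested family of candidate error sets. It then counts the surviving
deals for each variant, and tunes a parameter using the Lambert $W$ function. The
only other analysis of this scheme that we know is the multi-good extension of
\citet{mida}, which is built on the same error sets. The present proof needs none
of these steps. It does share one idea with them: monotonicity in the price lets
one replace a sample-dependent quantity by a fixed one. The improvement from $M$
to $\sqrt M$ comes only from a sharper estimate of a sum of squares, which could
be used in their argument as well.

Random halving comes from one-sided auctions \citep{goldberg}, and was applied to
two-sided markets by \citet{baliga} and \citet{kojima}. Under distributional
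assumptions, \citet{colini} analyze a fixed price with random rationing for
single-unit traders, and \citet{loertscher} give an asymptotically efficient
clock auction for multi-unit traders.

Our tools are familiar. That an equilibrium price minimizes the sum of the
traders' maximal gains is the duality behind the First Welfare Theorem; see e.g.\
\citet{ausubel}. Generating a random order by independent arrival times is
standard in secretary problems \citep{bruss}. Bounding the probability that any
given participant is blocked is the approach of random-order contention
resolution \citep{adamczyk,lee}. We have not seen the price-exchange inequality
(Lemma~\ref{lem:exchange}) or the conditional-median argument
(Lemma~\ref{lem:congestion}) used for random halving.

\section{Model}
\label{sec:model}

\paragraph{Traders and valuations.}
There is one good and finitely many buyers and sellers. Each trader can trade at
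most $M$ units and has a marginal value for each of them. At price $p$, a unit of
marginal value $v$ yields a \emph{marginal gain} of $v-p$ to a buyer and $p-v$ to
a seller. The \emph{gain} of a trader is the sum of the marginal gains of the
units he trades. DMR means that his successive units yield weakly decreasing
marginal gains. As in \citet{muda}, valuations are \emph{generic}. We use only
that two different traders never share a marginal value; the values of one trader
may repeat.

The \emph{request} $q_i(p)\leq M$ of trader $i$ is the number of his units with
positive marginal gain at price $p$. By DMR, his gain rises with the quantity up
to $q_i(p)$, where it reaches its maximum $u_i(p)\geq0$. For a set $H$ of
traders, the demand, the supply and the total maximal gain are
\[
D^H(p):=\sum_{\text{buyers }i\in H}q_i(p),\qquad
S^H(p):=\sum_{\text{sellers }i\in H}q_i(p),\qquad
U^H(p):=\sum_{i\in H}u_i(p).
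\]
We omit $H$ when it is the whole market. Demand is weakly decreasing in $p$ and
supply is weakly increasing.

\paragraph{Gain-from-trade.}
A trade is \emph{materially-balanced} if as many units are bought as are sold.
Its total-GFT is the sum of the traders' gains, before any fees. The payments
cancel, so this sum is the same at every price. Let $\OPT$ be the largest
total-GFT, and $k$ the number of units sold in the trade that attains it.

In that trade, each of the $k$ units bought has a higher marginal value than each
of the $k$ units sold; otherwise, by genericity, cancelling the pair would
increase the GFT. Every price is thus below all the former values or above all
the latter, so
\begin{equation}
\label{eq:thick}
\max\{D(p),S(p)\}\geq k\qquad\text{for every price }p.
\end{equation}

\paragraph{Equilibrium.}
We call $p$ an \emph{equilibrium price} for $H$ if some materially-balanced trade
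inside $H$ gives every $i\in H$ his maximal gain $u_i(p)$.%
\footnote{Such a price always exists for DMR traders \citep{gul}. The definition
covers every price with $D^H(p)=S^H(p)$, which is the condition written in
\citet{muda}. It also applies when repeated marginal values make exact equality
impossible.}
In this trade everyone trades exactly his request, except possibly the one trader
who has a marginal value equal to $p$. Hence
\begin{equation}
\label{eq:clear}
|S^H(p)-D^H(p)|\leq M\qquad\text{if $p$ is an equilibrium price for }H.
\end{equation}

\section{Mechanism Details}
\label{sec:details}
Every trader reports a DMR valuation, and the coins determine the halving
$(L,R)$.

\paragraph{Step 1: Prices.}
Equilibrium prices $p^L$ and $p^R$ are selected by any fixed rule, each from the
reports of its own sub-market.

\paragraph{Step 2: Trade.}
Requests are evaluated at $p^R$ in $L$ and at $p^L$ in $R$. The traders form four
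\emph{queues}: left buyers, left sellers, right buyers and right sellers. The
\emph{capacity} of a queue is the total request of the other queue in the same
sub-market. For example, the capacity of the left sellers is $D^L(p^R)$. Each
queue is served as follows.

(a) \emph{Lottery-MUDA.} Every trader draws an arrival time uniformly from
$[0,1]$, independently of everything else. In order of arrival, each trader
trades his request or the remaining capacity, whichever is smaller. There are no
fees.

(b) \emph{Vickrey-MUDA.} The requested units are granted in decreasing order of
marginal gain, up to the capacity. Each trader pays the market-maker a fee: the
amount by which the total gain of the rest of his queue would rise without him,
at the same price and capacity.

In both variants the short side of a sub-market is served in full, and the long
side trades the same number of units. The arrival times merely produce a
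uniformly random order. So these are the two mechanisms of \citet{muda}.

\section{Strategic Properties of MUDA}
\label{sec:strategic}
Here we prove Theorem~\ref{thm:strategic}; this section is not used later. Fix a
trader $i$, the randomization and the other reports. The price $p$ that $i$ faces
and the capacity $c$ of his queue do not depend on his report.

(a) In Lottery-MUDA, neither does the capacity $c'$ that remains when he arrives.
No report gets him more than $c'$ units. The truth gets him $\min\{q_i(p),c'\}$
units, which is his best quantity up to $c'$ and gives a nonnegative gain.

(b) Vickrey-MUDA maximizes the total reported gain of the queue subject to
trading at most $c$ units. Let $W$ be this maximum when $i$ is absent. The fee of
$i$ is $W$ minus the reported gains of the others, so it is nonnegative. His net
gain is his true gain, plus the reported gains of the others, minus $W$. A
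truthful report makes the mechanism maximize exactly this expression. The maximum
is nonnegative, since giving $i$ nothing is feasible.

Each sub-market is materially-balanced at a single price, so the market-maker's
balance is the sum of the fees. No step refers to a prior. \qed

\section{Competitive-Ratio Analysis}
\label{sec:analysis}
To prove Theorem~\ref{thm:competitive}, we compare the requested trade with the
optimal trade, show that queues rarely run out of capacity early, and combine the
two facts.

\subsection{Optimal trade}
\begin{lemma}
\label{lem:exchange}
In every halving, $U^L(p^R)+U^R(p^L)\geq\OPT$.
\end{lemma}
\begin{proof}
A materially-balanced trade inside $H$ has total-GFT at most $U^H(p)$ for every
$p$, because its total-GFT can be computed at price $p$. Apply this first to the
equilibrium trade of $R$, whose total-GFT is $U^R(p^R)$, and then to the optimal
trade of the whole market:
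\[
U^L(p^R)+U^R(p^L)\;\geq\;U^L(p^R)+U^R(p^R)\;=\;U(p^R)\;\geq\;\OPT.\qedhere
\]
\end{proof}

\subsection{Congested queues}
A queue is \emph{congested at time $t$} if its capacity, minus the total request
of its members who arrive before $t$, is at most $M$. Let $C_t$ be the event that
at least one of the four queues is congested at time $t$. The probability below
is over both the halving and the arrival times.

\begin{lemma}
\label{lem:congestion}
For every $\eps\in(0,1]$, $\displaystyle\Pr[C_{1-\eps}]\leq\frac{100M}{\eps^2k}$.
\end{lemma}
\begin{proof}
We may assume $M\leq\eps k/20$, as otherwise the bound exceeds $1$. Let $A$ be
the event that the left sellers' queue is congested at time $1-\eps$. It suffices
to show that $\Pr[A]\leq25M/(\eps^2k)$. The other three queues are symmetric:
exchange $L$ with $R$, or exchange buyers with sellers and reverse the order of
prices, or do both. We may also assume $\Pr[A]>0$.

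Let $L'$ be the set of left traders who arrive before time $1-\eps$, and define
\[
X(p):=S^R(p)-D^R(p),\qquad Y(p):=D^L(p)-S^{L'}(p).
\]
Then $X$ is weakly increasing and $Y$ is weakly decreasing. By \eqref{eq:clear},
$X(p^R)\leq M$ always holds, and $A$ is the event $Y(p^R)\leq M$. Let $p_0$ be a
median of the conditional distribution of $p^R$ given $A$. By monotonicity,
\begin{equation}
\label{eq:median}
\begin{aligned}
\Pr[X(p_0)\leq M]&\;\geq\;\Pr[A\text{ and }p^R\geq p_0]\;\geq\;\Pr[A]/2,\\
\Pr[Y(p_0)\leq M]&\;\geq\;\Pr[A\text{ and }p^R\leq p_0]\;\geq\;\Pr[A]/2.
\end{aligned}
\end{equation}
The probabilities on the left are unconditional, and $p_0$ is a constant. We show
that one of them is small.

Write $D:=D(p_0)$, $S:=S(p_0)$ and $T:=\max\{D,S\}$, so $T\geq k$ by
\eqref{eq:thick}. Each of $X(p_0)$ and $Y(p_0)$ is a sum of independent terms,
one per trader, where the term of trader $i$ is $\pm q_i(p_0)$ times a $0/1$
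variable. So each has variance at most
\[
\tfrac14\sum_i q_i(p_0)^2\;\leq\;\tfrac14M(D+S)\;\leq\;MT/2.
\]
Their means are $(S-D)/2$ and $(D-(1-\eps)S)/2$. At least one mean is $\eps T/4$
or more: if $T=S$ the two means add up to $\eps T/2$, and if $T=D$ the second is
at least $\eps T/2$. To be at most $M$, the variable with that mean must deviate
from it by at least $\eps T/4-M\geq\eps T/5$. By \eqref{eq:median} and
Chebyshev's inequality,
\[
\Pr[A]\;\leq\;2\cdot\frac{MT/2}{(\eps T/5)^2}
\;=\;\frac{25M}{\eps^2T}\;\leq\;\frac{25M}{\eps^2k}.\qedhere
\]
\end{proof}

\subsection{Actual trade}
\begin{proof}[Proof of Theorem~\ref{thm:competitive}]
In each queue, Vickrey-MUDA grants as many units as Lottery-MUDA and picks those
with the highest marginal gains. So it is enough to treat Lottery-MUDA.

Condition on a halving $h$, which fixes all prices, requests and capacities. Let
\[
\rho(h):=\int_0^1\Pr[C_t\mid h]\,dt\;\in[0,1].
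\]
A trader who arrives at time $t$ is served in full unless the requests of the
\emph{other} traders make his queue congested at time $t$. For each $t$, the
latter event is independent of his own arrival time and is contained in $C_t$.
Averaging over $t$, he is served in full with probability at least $1-\rho(h)$.
In that case he gets his maximal gain at the posted price, and otherwise his gain
is nonnegative. Summing over the traders and using Lemma~\ref{lem:exchange},
\[
\E[\text{total-GFT}\mid h]\;\geq\;(1-\rho(h))\bigl(U^L(p^R)+U^R(p^L)\bigr)
\;\geq\;(1-\rho(h))\,\OPT.
\]
Finally, average over $h$. With $a:=10\sqrt{M/k}$, Lemma~\ref{lem:congestion}
gives
\[
\E[\rho(h)]=\int_0^1\Pr[C_{1-\eps}]\,d\eps
\;\leq\;\int_0^\infty\min\{1,a^2/\eps^2\}\,d\eps
\;=\;2a\;=\;20\sqrt{M/k}.\qedhere
\]
\end{proof}

\section{Tightness}
\label{sec:tight}
\begin{proof}[Proof of Theorem~\ref{thm:negative}]
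Let $n:=k/M$ and $0<\delta<1/2$. Take $n$ buyers and $n$ sellers, each with $M$
units of equal marginal value. Choose distinct values, in $(1-\delta,1)$ for the
buyers and in $(0,\delta)$ for the sellers. Every deal contributes between
$1-2\delta$ and $1$ to the GFT, and the optimal trade has $k$ deals.

If $b$ buyers and $s$ sellers are sent to the left, then the number of deals is
at most
\[
M\bigl(\min\{b,s\}+\min\{n-b,n-s\}\bigr)=k-M|b-s|.
\]
The variable $b-s+n$ is binomial with parameters $2n$ and $1/2$. By de Moivre's
formula, its mean absolute deviation is $\E|b-s|=n\binom{2n}{n}4^{-n}$. The
standard estimate $\binom{2n}{n}\geq4^n/(2\sqrt n)$ shows that this is at least
$\sqrt n/2$. The expected fraction of the optimum is therefore at most
$(1-\frac12\sqrt{M/k})/(1-2\delta)$, and a small enough $\delta$ gives the claim.
\end{proof}

\section{Future Work}
\label{sec:future}
The best constant in Theorem~\ref{thm:competitive} lies between $1/2$ and $20$.
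We have not tried to optimize it, and it may differ between the two variants.

Lemma~\ref{lem:exchange} holds, with the same proof, for any number of goods,
provided both sub-markets have equilibrium price-vectors.
Lemma~\ref{lem:congestion} relies on prices being linearly ordered. A multi-good
substitute for it might similarly shorten the analysis of \citet{mida}.

\end{document}
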